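\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\db}{\bar\partial}
\newcommand{\bs}{\backslash}
\newcommand{\Dd}{\overline\Delta}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }

\title[Boundary coefficients of automorphic cohomology]
{Boundary coefficients of automorphic cohomology for $SU(2,1)$:
a direct proof of Carayol's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

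\begin{document}

\begin{abstract}
Carayol attached Fourier coefficients, lying in the cohomology of CM elliptic
curves, to automorphic cohomology classes of degree one on the
Griffiths--Schmid varieties of $SU(2,1)$. He computed them for the Penrose
transforms of Picard cusp forms and deduced that the image of the transform is
spanned by classes with rational coefficients. We give a short proof of these
results. The coefficients are read off from the tangential part of a Dolbeault
form along an orbit of the Heisenberg group. Their rationality comes from the
reproducing kernel of a space of theta functions, whose values are Hecke theta
series at a CM point. We also show that the scalar allowed for in the original
rationality theorem can be taken to be $1$.
\end{abstract}

\maketitle

This note returns to Carayol's article \cite{Ca3}, the sequel to \cite{Ca1}
and \cite{Ca2}. The Griffiths--Schmid varieties $\Gamma\bs\Omega$ considered
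there are non-algebraic complex threefolds, attached to a unitary group in
three variables over an imaginary quadratic field $F$. Picard modular forms
contribute to their coherent cohomology in degree one, through two Penrose
transforms $\cP$ and $\cP'$. In the absence of an algebraic model, Carayol
tested the rationality of a class on its Fourier coefficients along the
elliptic curves that Kato and Usui \cite{KU} add at infinity. He proved that
the coefficients of $\cP(f)$ and $\cP'(f')$ come from those of $f$ and $f'$ by
transforms $\eta$ and $\eta'$ between two conjugate elliptic curves, and that
$\eta$ and $\eta'$ are defined over $F^{ab}$ up to a scalar independent of the
index of the coefficient. We prove both statements and their corollary, under
their original numbers.

The original proof of the comparison takes place on the correspondence spaces
of Eastwood, Gindikin and Wong \cite{EGW}. Several such spaces must be shown to
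be Stein, classes must be carried from one to another, and along one of the
two boundary curves a primitive must be normalized at the cusp. The proof of
rationality starts from Shimura's explicit bases of arithmetic theta functions
\cite{Sh1}, normalized by a modular form of half-integral weight, and computes
all their scalar products. Correspondence spaces remain the framework of the
later accounts and extensions of the Penrose transform in \cite{GGK1},
\cite{GGK2} and \cite{LS}. The boundary components are studied in general in
\cite{KP}.

Two observations replace these arguments. First, the coefficients of a
Dolbeault class depend only on its component tangent to a Heisenberg orbit. For
a Penrose transform this component is, near one boundary curve, the
Fourier--Jacobi series of the Picard form after a substitution; near the other
it is identically zero. Second, the theta function that represents evaluation
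at a torsion point has, at every torsion point, a value which is a Hecke theta
series of weight one at a CM point. This one fact gives both the rational
structure on theta functions and the rationality of their scalar product. No
explicit basis is needed, and no correspondence space has to be proved Stein.

Several ingredients are borrowed. A Dolbeault expression for $\cP$ and $\cP'$
was already given in \cite{Ca2}, as recalled in \cite[\S1]{Ca3}. The Dolbeault
expression for $\eta$ and $\eta'$, and the reduction of their rationality to
that of a scalar product, are in \cite[(4.3), (4.4)]{Ca3}. Arithmetic theta
functions, and the fact that they span, are due to Shimura \cite{Sh1}; for
their finer arithmetic see \cite{Fi} and \cite{BK}. Writing the reproducing
kernel as a Poincar\'e series is classical; see \cite{EGIS} and \cite{Su}. From
\cite{Ca3} we take definitions only. The arithmetic input for the two theorems
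consists of two textbook facts, stated in (4.2). The corollary also uses, as it
does in \cite{Ca3}, the existence of rational bases of Picard cusp forms.

The plan is as follows. Section 1 writes the Penrose transforms as Dolbeault
forms, and Section 2 fixes coordinates near the boundary curves. Section 3
recalls the two kinds of expansion and proves the formula for the coefficients
of a Dolbeault class. Section 4 proves the rationality of $\eta$ and $\eta'$.
Section 5 proves the comparison theorem, without using the results of
Section 4, and then draws the corollary.

\section{Picard forms and their Penrose transforms}

\para{(1.1)} Let $F\subset\C$ be an imaginary quadratic field and put
$K=F^{ab}\subset\C$. This field contains the roots of unity and is stable under
complex conjugation. Let $G$ be the special unitary group of the form
\[
H(z,\xi)=-z_1\bar\xi_3+z_2\bar\xi_2-z_3\bar\xi_1
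\]
on $F^3$, and let $\Gamma\subset G(\Q)$ be a neat congruence subgroup. Points of
$\mathbb P^2(\C)$ are represented by columns and lines by rows; $\gamma\in G$
acts by $z\mapsto\gamma z$ and $l\mapsto l\gamma^{-1}$. The \emph{pole} of
$l=(u,v,w)$ is
\[
l^*={}^t(-\bar w,\bar v,-\bar u),\qquad\text{so that}\quad l=H(\,\cdot\,,l^*).
\]
The ball, the dual ball and the period domain are
\begin{gather*}
\Delta=\{z: H(z,z)<0\},\qquad \Dd=\{l: l(l^*)<0\},\\
\Omega=\{(z,l): l(z)=0,\ H(z,z)>0,\ l(l^*)>0\}.
\end{gather*}
Sections of $\cF_{a,b}$ are functions of $(z,l)$ homogeneous of bidegree
$(a,b)$. Fix $k\geq2$. A \emph{Picard form} of weight $k$ on $\Gamma\bs\Delta$
(resp.\ $\Gamma\bs\Dd$) is a $\Gamma$-invariant holomorphic function $f$
(resp.\ $f'$), homogeneous of degree $-k$, on the cone over $\Delta$
(resp.\ $\Dd$).

\para{(1.2)} Write $z\wedge\xi=\det(\xi,z,\cdot)$ for the line through $z$ and
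$\xi$. Let $f'$ be a Picard form and $(z,l)\in\Omega$. On the set of $\xi$ for
which $J=z\wedge\xi$ lies in $\Dd$, consider the holomorphic $1$-form
\begin{equation}\label{rel}
\varphi=f'(J)\,l(\xi)^{k-2}\,J(d\xi).
\end{equation}
It is invariant under scaling $\xi$ and under adding a multiple of $z$ to
$\xi$, and it vanishes on the directions $\xi$ and $z$. So it comes from a
holomorphic $1$-form on an open subset of the pencil of lines through $z$. The
pencil is a curve, hence $\varphi$ is closed in $\xi$. In $(z,l)$ it is
holomorphic and homogeneous of bidegree $(1-k,k-2)$.

The vectors $z$ and $l^*$ are positive and orthogonal, so $z\wedge l^*\in\Dd$
and we may substitute $\xi=l^*$. As $l^*$ is antiholomorphic in $l$, the result
\begin{equation}\label{Phi}
\Phi'=f'(J)\,l(l^*)^{k-2}\,J(dl^*),\qquad J=z\wedge l^*,
\end{equation}
is a $\db$-closed $(0,1)$-form with values in $\cF_{1-k,k-2}$. It is
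$\Gamma$-invariant, and we put
\[
\cP'(f')=[\Phi']\in H^1(\Gamma\bs\Omega,\cF_{1-k,k-2}).
\]

\para{(1.3)} Let us check that this is Carayol's transform. He works on the
space $\mathbf U$ of pairs of flags $(z,l;\xi,\lambda)$ with
$z\wedge\xi\in\Dd$ and $l\cap\lambda\in\Delta$, fibred over $\Omega$ by the
first flag. There he uses the relative form $f'(J)\,l(\xi)^k\,\omega_J$, where
$\omega_J=dt$ and the coordinate $t$ on the pencil is defined by
\[
J/l(\xi)=J_0-t\,l ;
\]
here $J_0$ is a line through $z$, independent of $\xi$, with
$\det(J_0,l,\cdot)=z$. Evaluating at $\xi$ gives $t=J_0(\xi)/l(\xi)$, whence
$\omega_J=l(\xi)^{-2}J(d\xi)$. His relative form is therefore \eqref{rel}. Our
signs are those of \cite[\S5 (iv)]{Ca3}.

A closed relative form $\varphi$ defines a class as follows \cite{EGW}. Above
small open sets of the base it has holomorphic primitives $h_i$ along the
contractible fibres, and the class is that of the \v Cech cocycle $h_j-h_i$. If
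$s$ is a smooth section of the fibration, then
$\db(h_i\circ s)=(s^*\varphi)^{0,1}$, so the latter form is a Dolbeault
representative. The section $s(z,l)=(z,l;l^*,H(\cdot,z))$ gives \eqref{Phi}.
Thus $[\Phi']$ is a class on $\Gamma\bs\Omega$ whose pull-back to $\Omega$ is
the class of \eqref{rel}, and this is how $\cP'(f')$ is characterized in
\cite[\S1]{Ca3}.

\para{(1.4)} Let $\iota$ turn columns into rows and rows into columns,
reversing the order of the coordinates. It exchanges $\Delta$ and $\Dd$, and
$(z,l)\mapsto(\iota l,\iota z)$ is a holomorphic involution of $\Omega$. It
transforms $\gamma$ into $\gamma^\iota=D\bar\gamma D$, where
$D=\operatorname{diag}(-1,1,-1)$, and so $\Gamma$ into another neat congruence
subgroup $\Gamma^\iota$. The dual transform
\[
f\longmapsto\cP(f)\in H^1(\Gamma\bs\Omega,\cF_{k-2,1-k})
\]
is obtained by transporting under $\iota$ the transform $\cP'$ for
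$\Gamma^\iota$. Statements about $\cP$ will therefore follow from those about
$\cP'$.

\section{The elliptic boundary components}

\para{(2.1)} After conjugating $\Gamma$ by an element of $G(\Q)$, any given
cusp becomes $p_\infty={}^t(1,0,0)$. Its stabilizer $\Gamma_\infty$ in $\Gamma$
consists of matrices
\[
[\alpha,\beta]=\begin{pmatrix}1&\alpha&\beta\\0&1&\bar\alpha\\0&0&1\end{pmatrix},
\qquad \alpha,\beta\in F,\quad\beta+\bar\beta=|\alpha|^2 .
\]
The entries $\alpha$ form a lattice $\cR\subset F$. The centre of
$\Gamma_\infty$ is generated by $[0,\beta_0]$, with $\beta_0=i\delta$ and
$\delta>0$. Put
\[
\kappa=2\pi i/\beta_0=2\pi/\delta,\qquad
\cE=\C/\overline{\cR},\qquad \cE'=\C/\cR .
\]
For $r\in\Z$, the line bundles $\cL_r$ on $\cE$ and $\cL'_r$ on $\cE'$ have as
sections the functions satisfying, for all $[\alpha,\beta]\in\Gamma_\infty$,
\begin{equation}\label{theta}
\phi(y+\bar\alpha)=\phi(y)\,e^{\kappa r(\alpha y+\beta)},\qquad
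\phi'(v-\alpha)=\phi'(v)\,e^{\kappa r(-\bar\alpha v+\bar\beta)} .
\end{equation}
The expression $|\phi|^2e^{-\kappa r|y|^2}$ is periodic. It defines a metric on
$\cL_r$, of positive curvature when $r\geq1$.

\para{(2.2)} Consider the following two surfaces in $\Omega$:
\begin{align*}
S^+&:\quad z={}^t(x,y,1),& l&=(0,1,-y),& \rho&=|y|^2-x-\bar x>0;\\
S^-&:\quad z={}^t(-v,1,0),& l&=(1,v,w),& \rho'&=|v|^2-w-\bar w>0 .
\end{align*}
The element $[\alpha,\beta]$ acts on them by
\[
(x,y)\mapsto(x+\alpha y+\beta,\ y+\bar\alpha),\qquad
(w,v)\mapsto(w-\bar\alpha v+\bar\beta,\ v-\alpha).
\]
It preserves $\rho$ and $\rho'$. It also preserves the chosen normalizations of
$z$ and $l$, which therefore trivialize $\cF_{a,b}$ on
$N^\pm=\Gamma_\infty\bs S^\pm$.

Put $\theta=e^{\kappa x}$, so that $|\theta|^2=e^{\kappa(|y|^2-\rho)}$. The
coordinates $(\theta,y)$ identify $N^+$ with the punctured unit disc bundle of
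$\cL_1$. In the same way $(e^{\kappa w},v)$ identifies $N^-$ with that of
$\cL'_1$. The missing zero sections $\cE$ and $\cE'$ are the Kato--Usui
components called (b$+$) and (b$-$) in \cite{Ca3}. The coefficients are defined
there by means of these surfaces and these trivializations, and nothing else
about the compactification will be needed.

Since $[\alpha,\beta]^\iota=[-\bar\alpha,\bar\beta]$, the involution $\iota$
exchanges $S^+$, $(x,y)$ and $\cL_r$ for $\Gamma$ with $S^-$, $(w,v)$ and
$\cL'_r$ for $\Gamma^\iota$.

\section{Expansions at the boundary}

\para{(3.1) Picard forms.} Write $f(x,y)$ for the value of $f$ at
${}^t(x,y,1)$, and $f'(v,w)$ for the value of $f'$ at $(1,v,w)$. Cusp forms
have Fourier--Jacobi expansions
\begin{equation}\label{FJ}
f(x,y)=\sum_{r\geq1}g_r(y)\,e^{-\kappa rx},\qquad
f'(v,w)=\sum_{r\geq1}g'_r(v)\,e^{-\kappa rw},
\end{equation}
converging locally uniformly for $2\re x>|y|^2$, resp.\ $2\re w>|v|^2$. Here
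$g_r\in H^0(\cE,\cL_r)$ and $g'_r\in H^0(\cE',\cL'_r)$.

\para{(3.2) Cohomology classes.} We give the definition of \cite[(3.2)]{Ca3} in
\v Cech terms. A class $\omega\in H^1(\Gamma\bs\Omega,\cF_{a,b})$ pulls back to
$H^1(N^+,\cO)$. Cover $\cE$ by discs $U_i$ so small that the part
$\{\rho\geq1\}$ of $N^+$ above $U_i$ lies in a product
\[
W_i=U_i\times\{0<|\theta|<\varepsilon_i\}\subset N^+ .
\]
We have $H^1(W_i,\cO)=0$, so on the union of the $W_i$ the class is given by a
holomorphic cocycle $h_{ij}$. Expand $h_{ij}=\sum_{r\in\Z}h_{ij,r}(y)\theta^r$.
The \emph{$r$-th coefficient of $\omega$ along} (b$+$) is
\[
\omega_r=[h_{ij,r}]\in H^1(\cE,\cL_{-r}).
\]
The coefficients along (b$-$), which lie in $H^1(\cE',\cL'_{-r})$, are defined
in the same way from $N^-$.

For a smooth function $u$ defined near $\{\rho=1\}$ above an open subset of
$\cE$, let $u_r(y)$ be the mean of $u\theta^{-r}$ over the circle $\rho=1$ of
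the fibre:
\[
u_r(y)=\frac1\delta\int_0^\delta
(u\theta^{-r})\Bigl(\tfrac12(|y|^2-1)+is,\ y\Bigr)\,ds .
\]
This is a smooth section of $\cL_{-r}$. When $u$ is holomorphic it is the
$r$-th Laurent coefficient of $u$. The forms $d\bar y$ and
$\db\rho=y\,d\bar y-d\bar x$ are $\Gamma_\infty$-invariant, and they make up a
frame for the $(0,1)$-forms on $N^+$.

\begin{proposition}\label{coef}
If $\omega$ is represented on $N^+$ by $A\,d\bar y+B\,\db\rho$, then $\omega_r$
is represented by $A_r\,d\bar y$, for every $r\in\Z$. The same holds on $N^-$,
with $v$ and $\rho'$ in place of $y$ and $\rho$.
\end{proposition}

\begin{proof}
Write the form as $\db u_i$ on $W_i$, so that $h_{ij}=u_j-u_i$. Fix $i$ and put
$h=u_i\theta^{-r}$. Since $d\bar x=y\,d\bar y-\db\rho$ and $\theta$ is
holomorphic, $A\theta^{-r}=h_{\bar y}+y\,h_{\bar x}$. In the coordinates
$(y,s)$ on $\{\rho=1\}$, the chain rule gives
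\[
\frac{\partial}{\partial\bar y}\,h\Bigl(\tfrac12(|y|^2-1)+is,\ y\Bigr)
=h_{\bar y}+\frac y2\,(h_x+h_{\bar x})
=A\theta^{-r}+\frac{y}{2i}\,\frac{\partial h}{\partial s}.
\]
The last term has mean zero in $s$. Hence $\db\bigl((u_i)_r\bigr)=A_r\,d\bar y$
on $U_i$, while $(u_j)_r-(u_i)_r=h_{ij,r}$. This says that $A_r\,d\bar y$
represents the \v Cech class $\omega_r$. For $N^-$, apply $\iota$.
\end{proof}

\section{The transforms between conjugate elliptic curves}

\para{(4.1)} Let $r\geq1$, and put $\mu=\kappa r$, $T_r=H^0(\cE,\cL_r)$ and
$T'_r=H^0(\cE',\cL'_r)$. Carayol's transforms
$\eta':T'_r\to H^1(\cE,\cL_{-r})$ and $\eta:T_r\to H^1(\cE',\cL'_{-r})$ are
\begin{equation}\label{eta}
\eta'(\phi')=\bigl[-\phi'(-\bar y)\,e^{-\mu|y|^2}d\bar y\bigr],\qquad
\eta(\phi)=\bigl[-\phi(-\bar v)\,e^{-\mu|v|^2}d\bar v\bigr].
\end{equation}
The first is obtained, as in (1.3), from the relative form
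$\phi'(v)e^{\mu yv}dv$ and the section $v=-\bar y$. The second is its transport
under $\iota$.

For $\phi\in T_r$ put $\phi_*(y)=\phi(y)e^{-\mu|y|^2/2}$, a bounded function.
With $d\sigma$ the Lebesgue measure on $\C$, let
\[
\langle\phi_1,\phi_2\rangle=\int_{\cE}\phi_{1*}\,\overline{\phi_{2*}}\,d\sigma .
\]
Following \cite{Sh1}, call $\phi$ \emph{arithmetic} if $\phi_*(F)\subset K$.
Let $T_r(K)$ be the $K$-space of such $\phi$, and define $T'_r(K)$ likewise. By
\eqref{theta}, the formula $\check\phi'(y)=\overline{\phi'(-\bar y)}$ defines
an antilinear bijection $T'_r\to T_r$. It carries $T'_r(K)$ onto $T_r(K)$.

\para{(4.2)} We use two classical facts about elliptic modular forms.

\smallskip
(A) (Hecke \cite{He}; see also \cite[\S4.9]{Mi}.) \emph{Let $C\subset F$ be a
coset of a lattice of $F$, let $r\geq1$ and $j\in\{0,1\}$. Then
$t\mapsto\sum_{n\in C}\bar n^{\,j}e^{\pi irt|n|^2}$ is a holomorphic modular
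form of weight $j+1$ for a congruence subgroup of $SL_2(\Z)$.}

\smallskip
(B) (\cite[Proposition 6.9 and Theorem 6.31]{Sh3}.) \emph{Let $h$ be a modular
function for a congruence subgroup, with Fourier coefficients in a cyclotomic
field. If $h$ is finite at a point $\tau\in F$ of the upper half-plane, then
$h(\tau)\in K$.}

\smallskip
Take $\tau=-1/\beta_0\in F$. Then $\pi i\tau=-\kappa/2$, and the weight one
series of $\cO_F$, with $r=1$, has at $\tau$ the value
\[
\varpi=\sum_{n\in\cO_F}e^{-\kappa|n|^2/2}>0 .
\]
Divide the series in (A) by the $(j+1)$-st power of this series of $\cO_F$. The
quotient has coefficients in $F$, which lies in a cyclotomic field. So (B)
gives
\begin{equation}\label{CM}
\sum_{n\in C}\bar n^{\,j}e^{-\mu|n|^2/2}\ \in\ \varpi^{j+1}K\qquad(j=0,1).
\end{equation}
The number $\varpi$ does not depend on $r$.

\begin{proposition}\label{inner}
We have $T_r=T_r(K)\otimes_K\C$, and $\varpi\langle\phi_1,\phi_2\rangle\in K$
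for all $\phi_1,\phi_2\in T_r(K)$.
\end{proposition}

\begin{proof}
For $a\in F$ put $e_a(y)=e^{\mu(\bar ay-|a|^2/2)}$ and form the Poincar\'e
series
\[
P_a(y)=\sum_{\alpha\in\cR}e_a(y+\bar\alpha)\,e^{-\mu(\alpha y+\beta)} .
\]
Here $\beta$ is any element with $[\alpha,\beta]\in\Gamma_\infty$; the choice
does not matter, because $e^{\mu\beta_0}=1$. Put $\psi(u)=e^{i\mu\im u}$.
Separating modulus and argument, and using $2\re\beta=|\alpha|^2$, we find
\begin{equation}\label{Pa}
(P_a)_*(y)=\sum_{\alpha\in\cR}m(\alpha)\,e^{-\mu|n|^2/2},\qquad
n=y+\bar\alpha-a,\quad
m(\alpha)=\psi\bigl(\bar a(y+\bar\alpha)-\alpha y-\beta\bigr).
\end{equation}
So the series converges locally uniformly. It lies in $T_r$, since
$P_a(y)e^{-\mu x}$ is the sum of the translates of $e_a(y)e^{-\mu x}$ under
$\Gamma_\infty$ modulo its centre.

\smallskip
(i) \emph{$P_a$ represents evaluation at $a$.} For $\phi\in T_r$, unfolding the
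sum gives
\begin{equation}\label{repr}
\langle\phi,P_a\rangle
=\int_{\C}\phi\,\overline{e_a}\,e^{-\mu|y|^2}d\sigma
=\int_{\C}\phi(y)\,e^{\mu(|a|^2/2-\bar ay)}\,e^{-\mu|y-a|^2}d\sigma
=\frac\pi\mu\,\phi_*(a).
\end{equation}
The last equality is the mean value property on circles centred at $a$. Note
that $\pi/\mu=-i\beta_0/2r$ lies in $K$.

\smallskip
(ii) \emph{$Q_a=P_a/\varpi$ is arithmetic.} Let $y\in F$. For $u\in F$ the
number $(\im u)/\delta$ is rational, so $\psi(u)$ is a root of unity, and hence
so is $m(\alpha)$. Moreover $m$ is periodic. Indeed, let $M$ be a sufficiently
divisible integer and $\alpha'\in M\cR$. The congruence subgroup $\Gamma$
contains $[\alpha',|\alpha'|^2/2]$, and
\[
[\alpha,\beta]\,[\alpha',\tfrac12|\alpha'|^2]
=[\alpha+\alpha',\ \beta+\tfrac12|\alpha'|^2+\alpha\bar\alpha'].
\]
Therefore
$m(\alpha+\alpha')/m(\alpha)=\psi(\bar a\bar\alpha'-\alpha'y-\alpha\bar\alpha')$,
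which equals $1$ for all $\alpha\in\cR$ once $M$ is divisible enough. Thus
\eqref{Pa} is a finite $K$-linear combination of sums \eqref{CM} with $j=0$,
and $(P_a)_*(y)\in\varpi K$.

\smallskip
(iii) By \eqref{repr}, an element of $T_r$ orthogonal to every $Q_a$ vanishes
on the dense set $F$, so it is zero. Hence some $Q_{a_1},\dots,Q_{a_d}$ form a
basis of $T_r$. The matrix $\bigl((Q_{a_i})_*(a_j)\bigr)$ has entries in $K$ by
(ii). It is invertible, because by \eqref{repr} it is a non-zero multiple of
the Gram matrix. Evaluating $\phi_*$ at the $a_j$ now shows that every
arithmetic $\phi$ has its coordinates in $K$. So $T_r(K)=\bigoplus_iK\,Q_{a_i}$.
Finally, $\varpi\langle\phi,Q_a\rangle=(\pi/\mu)\phi_*(a)\in K$ for
$\phi\in T_r(K)$, and $K$ is stable under conjugation.
\end{proof}

\para{(4.3)} A product of arithmetic theta functions is arithmetic. By
Proposition \ref{inner}, $K\oplus\bigoplus_{r\geq1}T_r(K)$ is thus a $K$-form
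of the section ring of the ample bundle $\cL_1$. It defines a model of
$(\cE,\cL_1)$ over $K$, in which $T_r(K)$ is the space of rational sections of
$\cL_r$. This is Shimura's rational structure, the one used in \cite{Ca3}. The
torsion points, which are the images of the points of $F$, are rational in this
model, since the quotients $\phi_1/\phi_2=\phi_{1*}/\phi_{2*}$ take values in
$K$ there. The same construction applies to $(\cE',\cL'_1)$.

Let $\nu=p\,dy$, with $p\in\C^*$, be a $K$-rational differential on $\cE$. By
Serre duality, a class $\zeta\in H^1(\cE,\cL_{-r})$ is rational over $K$ if and
only if
\[
\frac1{2\pi i}\int_{\cE}\zeta\wedge\phi\,\nu\ \in\ K
\qquad\text{for all }\phi\in T_r(K).
\]

\begin{theorem}\label{rat}
For every $r\geq1$, the transforms $\eta$ and $\eta'$ are isomorphisms, and
they are defined over $F^{ab}$ up to a scalar independent of $r$. This scalar
can be taken equal to $1$.
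\end{theorem}

\begin{proof}
By (1.4) it suffices to treat $\eta'$. Since $d\bar y\wedge dy=2i\,d\sigma$,
formula \eqref{eta} gives
\[
\frac1{2\pi i}\int_{\cE}\eta'(\phi')\wedge\phi\,\nu
=-\frac p\pi\,\langle\phi,\check\phi'\rangle .
\]
The scalar product is non-degenerate, so $\eta'$ is bijective. By Proposition
\ref{inner}, $(\pi\varpi/p)\,\eta'$ is defined over $K$. This proves the first
sentence, which is Carayol's theorem.

For the second sentence we show that $p\in\pi\varpi K^*$. Put
$\nabla\phi=(d\phi/dy-\mu\bar y\phi)\,e^{-\mu|y|^2/2}$. The term of index
$\alpha$ in $P_a$ has logarithmic derivative $\mu(\bar a-\alpha)$, so in the
notation of \eqref{Pa}
\[
\nabla P_a(y)=-\mu\sum_{\alpha\in\cR}m(\alpha)\,\bar n\,e^{-\mu|n|^2/2}.
\]
By \eqref{CM} with $j=1$, this lies in $\pi\varpi^2K$ for $y\in F$. Hence
$\nabla\phi(F)\subset\pi\varpi K$ for every $\phi\in T_r(K)$. Take $r$ large and
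$\phi_1,\phi_2\in T_r(K)$ with $u=\phi_1/\phi_2$ non-constant. Choose $y\in F$
at which neither $\phi_2$ nor $du/dy$ vanishes. At this point
\[
\frac{du}{dy}
=\frac{\phi_{2*}\nabla\phi_1-\phi_{1*}\nabla\phi_2}{\phi_{2*}^{\,2}}
\ \in\ \pi\varpi K^* .
\]
On the other hand $p^{-1}du/dy=du/\nu$ is a rational function defined over $K$,
so its value at a torsion point lies in $K$. Therefore $p\in\pi\varpi K^*$.
\end{proof}

\section{Comparison of $\cP,\cP'$ with $\eta,\eta'$}

\begin{theorem}\label{main}
Let $f'$ be a cusp form of weight $k\geq2$ on $\Gamma\bs\Dd$, with coefficients
$g'_r$, and let $\omega'=\cP'(f')$. Along the component {\rm(b$+$)},
\[
\omega'_r=-\eta'(g'_r)\quad(r\geq1),\qquad \omega'_r=0\quad(r\leq0).
\]
Along the component {\rm(b$-$)} all the coefficients of $\omega'$ vanish.

Let $f$ be a cusp form of weight $k\geq2$ on $\Gamma\bs\Delta$, with
coefficients $g_r$, and let $\omega=\cP(f)$. Along {\rm(b$-$)} we have
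$\omega_r=-\eta(g_r)$ for $r\geq1$ and $\omega_r=0$ for $r\leq0$. Along
{\rm(b$+$)} all the coefficients of $\omega$ vanish.
\end{theorem}

\begin{proof}
We restrict \eqref{Phi} to the two surfaces of (2.2).

\smallskip
(i) On $S^+$ we have $l^*={}^t(\bar y,1,0)$, and so
\[
l(l^*)=1,\qquad J=(1,\,-\bar y,\,|y|^2-x),\qquad J(dl^*)=d\bar y .
\]
By \eqref{FJ},
\[
\Phi'|_{S^+}=f'(-\bar y,\ |y|^2-x)\,d\bar y
=\sum_{r\geq1}g'_r(-\bar y)\,e^{-\kappa r|y|^2}\,\theta^r\,d\bar y .
\]
The series converges uniformly on each circle $\rho=1$. By Proposition
\ref{coef}, $\omega'_r$ is zero for $r\leq0$, and for $r\geq1$ it is the class
of $g'_r(-\bar y)e^{-\kappa r|y|^2}d\bar y$. By \eqref{eta} this class is
$-\eta'(g'_r)$.

\smallskip
(ii) On $S^-$ we have $l^*={}^t(-\bar w,\bar v,-1)$, and so
\[
l(l^*)=\rho',\qquad J=(1,\,v,\,|v|^2-\bar w),\qquad
J(dl^*)=v\,d\bar v-d\bar w=\db\rho' .
\]
Thus $\Phi'|_{S^-}$ is a multiple of $\db\rho'$. In Proposition \ref{coef} we
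then have $A=0$, and every coefficient vanishes.

\smallskip
The assertions about $\cP$ follow by applying $\iota$.
\end{proof}

The last statement needs the arithmetic theory of holomorphic forms, in the
following form (Shimura \cite{Sh2}; see \cite{La} for the underlying arithmetic
compactification): \emph{the cusp forms of weight $k$ on $\Gamma\bs\Delta$ are
spanned over $\C$ by forms whose Fourier--Jacobi coefficients at every cusp are
arithmetic.} The same then holds on $\Gamma\bs\Dd$, by (1.4).

\begin{corollary}
A cusp form $f'$ has arithmetic coefficients at a cusp if and only if the
coefficients of $\cP'(f')$ along the corresponding component {\rm(b$+$)} are
rational over $F^{ab}$. The image under $\cP'$ of the space of cusp forms is
spanned by classes all of whose coefficients are rational over $F^{ab}$. The
same holds for $\cP$, with {\rm(b$-$)} in place of {\rm(b$+$)}.
\end{corollary}

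\begin{proof}
By Theorem \ref{main} the non-zero coefficients of $\cP'(f')$ are among the
$-\eta'(g'_r)$, and by Theorem \ref{rat} the map $\eta'$ is an isomorphism
defined over $F^{ab}$. This gives the first assertion. For the second, apply it
at each cusp to the spanning set recalled above.
\end{proof}

\para{Final remark.} Carayol's argument along (b$-$) shows that $\cP'(f')$
vanishes on the whole of $N^-$, and this too can be read from (ii). There
$\Phi'=f'(v,w+\rho')\,\rho'^{\,k-2}\,\db\rho'$, which is $\db$ of the function
\[
-\int_{\rho'}^{+\infty}f'(v,w+s)\,s^{k-2}\,ds .
\]
The integral converges by the exponential decay in \eqref{FJ}, and it is
$\Gamma_\infty$-invariant. This is Carayol's normalized primitive, in our
coordinates. The problem raised in \cite{Ca3} of defining coefficients for
classes of degree two is not addressed here.

\end{document}
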